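# Pulses generated at a boundary: a short proof without correctors, and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williams justified nonlinear geometric optics for pulses generated at the boundary by a variable-coefficient semilinear hyperbolic system, with error $O(\sqrt\varepsilon)$ in $L^\infty\cap N^m$. His proof constructs two correctors and relies on Métivier's theory of discontinuous conormal waves. We give a short proof that needs no corrector. The only hyperbolic theory it quotes is the classical $L^2$ theory of the linear mixed problem. A brief supplement improves the error to the optimal $O(\varepsilon)$.

## 1. The theorem

Write $y=(t,z,x)$ with $z\in\mathbb R^{n-1}$ and $x\ge0$. Let
$$L=\partial_t+\sum_{j<n}A_j(y)\partial_{z_j}+A_n(y)\partial_x,\qquad L(d\phi)=\phi_tI+\sum_{j<n}\phi_{z_j}A_j+\phi_xA_n .$$
Near $y=0$ we study the $N\times N$ system
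$$Lu=f(y,u)\ \text{ in }x>0,\qquad B(t,z)u=g(t,z,t/\varepsilon)\ \text{ on }x=0,\qquad u=0\ \text{ in }t<0. \tag{1}$$
All data are real and smooth. We assume:

* **(H1)** $L$ is strictly hyperbolic with respect to $t$, the matrix $A_n$ is invertible, and $(L,B)$ satisfies the uniform Lopatinski condition at $0$.
* **(H2)** $f(y,0)=0$.
* **(H3)** $g(t,z,\theta)$ vanishes when $|\theta|\ge1$, and also when both $t\le0$ and $\theta\le0$.

Let $s_1,\dots,s_N$ be the eigenvalues of $A_n(0)$, the positive ones being $s_1,\dots,s_p$. The Lopatinski condition is open. It implies that $B$ maps the positive spectral subspace of $A_n$ isomorphically onto $\mathbb R^p$. We assume $p\ge1$, since otherwise there are no boundary data and everything vanishes.

**The leading term.** The phase $\psi_k$ solves
$$\det L(d\psi_k)=0,\qquad \psi_k|_{x=0}=t,\qquad \partial_x\psi_k(0)=-1/s_k .$$
Let $r_k$ and $\ell_k$ be smooth right and left null vectors of $L(d\psi_k)$ with $\ell_kr_k=1$. The scalar profiles $\sigma_k(y,\theta)$, $k\le p$, solve the following problem, in which $\theta$ is a parameter:
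$$\ell_kR_k=0,\quad\text{where }R_k:=L(\sigma_kr_k)-f(y,\sigma_kr_k);\qquad \sum_{k\le p}\sigma_kBr_k=g\ \text{ on }x=0. \tag{2}$$

The first equation is an ODE along the field $X_k$ given by $X_k\phi=\ell_kL(d\phi)r_k$. This field satisfies $X_kt=1$, $X_k\psi_k=0$ and $(X_kx)(0)=s_k$. So (2) has a unique smooth solution near $0$, and (H2), (H3) give
$$\sigma_k(y,\theta)=0\quad\text{if }|\theta|\ge1,\text{ or if both }\psi_k(y)\le0\text{ and }\theta\le0. \tag{3}$$

The outgoing profiles ($k>p$) are zero, because backward integral curves of $X_k$ then reach $t<0$ without meeting the boundary. An incoming profile $\sigma_k$ is identically zero only if the $k$th component of $(Br_1,\dots,Br_p)^{-1}g$ is. The leading term is
$$a^\varepsilon=\sum_{k\le p}a_k^\varepsilon,\qquad a_k^\varepsilon(y)=\sigma_k\big(y,\psi_k(y)/\varepsilon\big)\,r_k(y).$$
This is the function $U_0(y,\psi/\varepsilon)$ of [W].

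**The norm.** Let $\Sigma_k=\{\psi_k=0\}$ and $\Delta=\{t=x=0\}$. Let $\mathcal M_k$ be the module of smooth vector fields tangent to both $\Sigma_k$ and $\Delta$, with a fixed finite set of generators. The norm of $w$ in $N^m(U,\mathcal M_k)$ is the sum of the $L^2(U)$ norms of $M_1\cdots M_jw$, over generators $M_i$ and $0\le j\le m$. Finally,
$$\|w\|_{N^m(U)}=\inf\Big\{\sum_{k=1}^N\|w_k\|_{N^m(U,\mathcal M_k)}:\ w=\sum_{k=1}^N w_k\Big\}.$$

**Theorem.** *Assume (H1)–(H3), and let $m>\frac{n+5}2$ be an integer. There are a neighbourhood $U$ of $0$ in $\{x\ge0\}$ and constants $C,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, problem (1) has a bounded solution $u^\varepsilon$ on $U$ with the following properties.*

**(a)** $\|u^\varepsilon-a^\varepsilon\|_{L^\infty(U)}+\|u^\varepsilon-a^\varepsilon\|_{N^m(U)}\le C\sqrt\varepsilon$.

**(b)** *The same estimate holds with $C\varepsilon$ on the right. In general this rate cannot be improved.*

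### Previous work

Alterman and Rauch [AR] treated a pulse with one curved phase in free space, with error $O(\varepsilon)$. Coulombel and Williams [CW] treated several pulses with linear phases in quasilinear boundary problems. Wang and Williams [WW] recently treated grazing pulses for scalar second-order equations, in $H^1$.

Part (a) is the main theorem of Williams [W, Theorem 1.2], and his is the only proof I know. He builds a single-phase corrector and an interaction corrector. The latter is obtained by linearizing the phases, freezing coefficients and cutting off at scale $\sqrt\varepsilon$. He estimates both correctors for quadratic $f$ and then extends the argument to general $f$. Existence, the nonlinear estimates and the linear $L^\infty\cap N^m$ estimate are quoted from Métivier [M1, M2].

Williams assumes that $g$ is supported in $\{t\ge0,\ |\theta|\le1\}$, which implies (H3). Read literally, that assumption makes $g$ flat at $t=0$, so that $g(t,z,t/\varepsilon)=O(\varepsilon^\infty)$. We make no use of this degeneracy. Hypothesis (H3) also admits pulses of amplitude one, such as any $g$ supported in $0\le\theta\le1$, and optimality in (b) refers to (H3). The companion reflection result [W, Theorem 1.4] is not considered here.

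### What is new

We prove (a) by comparing $u^\varepsilon$ directly with $a^\varepsilon$, for general $f$, using no result of [W], [M1] or [M2]. Part (b) is also new.

The idea is as follows. The residual of $a^\varepsilon$ has size one, but it lives on a set of volume $O(\varepsilon)$. It is therefore $O(\sqrt\varepsilon)$ in conormal $L^2$ norms. These norms control the error pointwise, except for one component near each $\Sigma_k$. That component obeys a scalar transport equation, and its source is the part of the residual that (2) cancels on $\Sigma_k$. A change of variables that straightens all the fronts at once reduces the required estimates to the inequalities of Hardy, Sobolev and Moser.

Deriving $L^\infty$ bounds from conormal bounds and a transport equation is an idea of Rauch–Reed [RR] and Métivier [M1, M2]. Proposition 3 below is a weighted variant of Métivier's estimate, and we prove it in full. Blow-up coordinates are a familiar tool for conormal waves; see [MR].

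## 2. The classical linear theory

Put $\Omega_T=\{t<T,\ x>0\}$, where $0<T\le1$.

**Theorem K** (Kreiss [K], Rauch [R], Rauch–Massey [RM]; see also [CP, Ch. 7] and [M3]). *Suppose that $L$ and $B$ have smooth coefficients, constant outside a compact set, and satisfy (H1) everywhere. Let $F$ and $b$ be $L^2$ data vanishing for $t<0$. Then the problem $Lw=F$ in $\Omega_T$, $Bw|_{x=0}=b$, has a unique $L^2$ solution vanishing for $t<0$. For $0\le t\le T$,*
$$\|w(t)\|_{L^2}^2+\int_0^t\|w(t')|_{x=0}\|_{L^2}^2\,dt'\le C\Big(\int_0^t\|F(t')\|_{L^2}\,dt'\Big)^2+C\int_0^t\|b(t')\|_{L^2}^2\,dt'. \tag{4}$$
*If $F,b\in H^\infty$, then $w\in H^\infty$. The propagation speed is finite: for some $c_0$, the solution in a backward cone of speed $c_0$ depends only on the data in that cone.*

The $L^1$ norm in time in (4) comes from Rauch's estimate for nonzero initial data and Duhamel's formula. Theorem K and Gronwall's lemma show that bounded solutions of (1) are unique in small backward cones. We may therefore modify the problem away from $0$.

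Take a cutoff $0\le\chi\le1$, equal to $1$ near $0$ and supported in $|y|<\eta$. Replace $A_j(y)$, $B(y)$, $f$, $g$ by $A_j(\chi(y)y)$, $B(\chi(y)y)$, $\chi f$, $\chi g$. For small $\eta$, Theorem K applies and $A_n$ is uniformly close to $A_n(0)$.

The phases and profiles now exist on a slab $0\le x\le x_0$. Outside a compact set of $y$ we have $\psi_k=t-x/s_k$ and $\sigma_k=0$. After shrinking $x_0$, we have $\partial_x\psi_k\le-c<0$ for $k\le p$, and hence
$$\psi_k\le t-cx\qquad(k\le p). \tag{5}$$

Constants implied by $\lesssim$ and $\asymp$ never depend on $\varepsilon$ or $T$.

## 3. Straightening the fronts

For $k\le p$ and $0\le t\le T_0$, with $T_0$ small, $\Sigma_k$ is a graph $x=t\,h_k(t,z)$ with $h_k$ smooth. Here $h_k(0,z)=\mu_k(z)$, where $\mu_k(z)$ denotes the eigenvalue of $A_n(0,z,0)$ near $s_k$.

Fix $\chi_1,\dots,\chi_p\in C_c^\infty(0,\infty)$, independent of $\eta$, with $\chi_k(s_l)=\delta_{kl}$. Define a coordinate $s$ by
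$$x=t\,h(t,z,s),\qquad h=s+\sum_{k\le p}\chi_k(s)\big(h_k(t,z)-s_k\big).$$
For small $\eta$ and $T_0$ we have $\frac12\le h_s\le2$. Also
$$t\,h_s\,ds=dx-(th)_t\,dt-t\sum_jh_{z_j}\,dz_j. \tag{6}$$

Choose $S>\max(c_0,1/c)$ beyond the supports of the $\chi_k$, and shrink $T_0$ so that $ST_0<x_0$. For $T\le T_0$, the wedge
$$K_T=\{0<t<T,\ 0\le x\le St\}$$
becomes the product $(0,T)\times\mathbb R^{n-1}\times[0,S]$. The boundary is $\{s=0\}$, and $\Sigma_k$ is $\{s=s_k\}$.

From now on $\partial_t,\partial_{z_j},\partial_s$ refer to these coordinates. A function is *regular* if it is smooth in $(t,z,s)$ up to $t=0$, and bounded together with all its derivatives.

**Lemma 1.** *For small $T_0$ there are real regular matrices $G$ and $D=\operatorname{diag}(D_k)$, with regular inverses, such that*
$$tDG^{-1}L(Gv)=Pv:=D\,t\partial_tv+\Lambda\partial_sv+tQv,\qquad \Lambda=\operatorname{diag}(s_k-s). \tag{7}$$
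*Here $Q=Q_0+\sum_jQ_j\partial_{z_j}$ has real regular coefficients. For $k\le p$, the $k$th row of $DG^{-1}$ is a multiple of $\ell_k$ on $s=s_k$.*

*Proof.* By (6),
$$tL=t\partial_t+h_s^{-1}\big(A-(th)_tI\big)\partial_s+t\sum_{j<n}A_j\partial_{z_j},\qquad A:=A_n-t\sum_{j<n}h_{z_j}A_j .$$
The matrix $A$ is close to $A_n(0)$. Hence $G^{-1}AG=\operatorname{diag}(\nu_k)$, with $G$ and the $\nu_k$ real smooth functions of $A$. At $t=0$ we have $A=A_n(0,z,0)$, which does not depend on $s$. Thus $t^{-1}\partial_sG$ is regular, and all terms containing derivatives of $G$ can be put into $tQ$.

Set $d_k=\nu_k-(th)_t$. At $t=0$ this equals $\mu_k(z)-h(0,z,s)$. For $k>p$ and small $T_0$, it is therefore negative and bounded away from $0$, as is $s_k-s$.

For $k\le p$ and small $T_0$ we have $\partial_sd_k\le-\frac14$. On $s=s_k$ the matrix $A-(th)_tI=th_sL(ds)$ is a nonzero multiple of $L(d\psi_k)$, so some $d_l$ vanishes there. It must be $d_k$, because $d_l$ is close to $s_l-s_k$ there. This also shows that the $k$th row of $G^{-1}$ is a multiple of $\ell_k$ on $s=s_k$.

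In both cases $D_k=(s_k-s)h_s/d_k$ is regular and bounded below by a positive constant. This gives (7). ∎

### Norms

Put $q(s)=\prod_{k\le p}(s-s_k)$ and introduce the commuting fields
$$Z_0=t\partial_t,\qquad Z_j=\partial_{z_j}\quad(0<j<n),\qquad Z_n=q(s)\partial_s .$$
On $K_T$ define
$$\|v\|^2=\int|v|^2\,\frac{dt}t\,dz\,ds,\qquad \langle v\rangle^2=\int_{s=0}|v|^2\,\frac{dt}t\,dz,\qquad \|v\|_m=\sum_{|\alpha|\le m}\|Z^\alpha v\|.$$
Since $dy=th_s\,dt\,dz\,ds$ and $Z_0t=t$,
$$\|v\|\asymp\|v/t\|_{L^2(dy)},\qquad \sum_{|\alpha|\le m}\|Z^\alpha v\|_{L^2(dy)}\asymp\|tv\|_m\lesssim T\|v\|_m. \tag{8}$$

Let $\mathcal E_T$ be the space of functions in $H^\infty(\Omega_T)$ that vanish outside $K_T$. They vanish to infinite order at $t=0$. Hence $\mathcal E_T$ is preserved by $\partial_t,\partial_z,\partial_s$, by division by $t$, and by multiplication by regular functions. All the norms above are finite on $\mathcal E_T$.

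Since $S>c_0$, Theorem K shows that the solution of $Lw=F\in\mathcal E_T$, $Bw|_{x=0}=0$, belongs to $\mathcal E_T$.

Fix a smooth partition of unity $1=\sum_{k\le p}\zeta_k(s)$ on $[0,S]$, with $\zeta_k=0$ near $s_l$ for $l\ne k$. Let $U\subset\{t<T\}$ be a small half-ball centred at $0$.

**Lemma 2.** *Let $v\in\mathcal E_T$.*

1. *For $|\alpha|\le2$, we have $|Z^\alpha v|\lesssim|q(s)|^{-1/2}\|v\|_m$.*
2. *Suppose $\Phi(y,0)=0$ and all $Z^\alpha\partial_v^\beta\Phi$ are bounded on $K_T\times\{|v|\le1\}$. If $\|v\|_{L^\infty}\le1$, then $\|\Phi(\cdot,v)\|_m\lesssim\|v\|_m$. The constant depends on $\Phi$ only through these bounds.*
3. *$\sum_{k\le p}\|\zeta_kv\|_{N^m(U,\mathcal M_k)}\lesssim\|tv\|_m$.*

*Proof.* On each component of $K_T\setminus\{q=0\}$ use the coordinates $(\log t,\ z,\ \int ds/q)$. In them the $Z_i$ are the coordinate derivatives. The zeros of $q$ are simple, so the component becomes a product of lines and half-lines. Tile it by unit cubes. The measure $t^{-1}dt\,dz\,ds$ has density $|q|$ in these coordinates. This density varies by a bounded factor on each cube, because $Z_n\log|q|=q'$ is bounded.

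Part 1 is now Sobolev's inequality on one cube, since $m-2>\frac{n+1}2$. For part 2, use Moser's inequality $\|\Phi(\cdot,v)\|_{H^m}\le C\|v\|_{H^m}$ on each cube. Square it, multiply by the density, and sum over the cubes.

For part 3, let $M\in\mathcal M_k$. The functions $Mt$ and $Mx$ vanish on $\Delta$, so each is $t$ times a smooth function of $(t,z,s)$. By (6), $Ms$ is then smooth in $(t,z,s)$. It vanishes at $s=s_k$ by tangency. Hence, near $\operatorname{supp}\zeta_k$,
$$M=(Mt)\partial_t+\sum_j(Mz_j)\partial_{z_j}+(Ms)\partial_s$$
is a combination of the $Z_i$ with coefficients smooth in $(t,z,s)$. Now apply (8). ∎

## 4. The linear estimate

Fix disjoint closed intervals $J_k\subset(0,S)$ of positive length, centred at $s_k$ for $k\le p$. For a vector function $F$ with components $F_k$, set
$$[F]=\sum_{k\le p}\int_0^T\ \sup_{z\in\mathbb R^{n-1},\ s\in J_k}|F_k(t,z,s)|\ \frac{dt}t .$$
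Near the $k$th front, this quantity involves only the $k$th component of $F$.

**Proposition 3.** *For all sufficiently small $T$ and all $v\in\mathcal E_T$ with $BGv|_{s=0}=0$,*
$$\|v\|_m+\|v\|_{L^\infty}\lesssim\|Pv\|_m+[Pv].$$

*Proof.* **Step 1: the weighted $L^2$ estimate.** We claim that for every $v\in\mathcal E_T$, with no boundary condition imposed,
$$\|v\|+\langle v\rangle\lesssim\|Pv\|+\langle BGv\rangle. \tag{9}$$
Apply (4) to $w=Gv$, and integrate against the measure $t^{-2}dt+T^{-1}\delta_T$ on $(0,T]$. This measure gives the interval $[t',T]$ mass $1/t'$. So the two boundary integrals become $\langle w\rangle^2$ and $\langle Bw\rangle^2$.

With $\varphi(t)=\|Lw(t)\|_{L^2}$, the Hardy and Cauchy–Schwarz inequalities give
$$\int_0^T\Big(\frac1t\int_0^t\varphi\Big)^2dt+\frac1T\Big(\int_0^T\varphi\Big)^2\le5\int_0^T\varphi^2\,dt .$$
Hence $\|w/t\|_{L^2(dy)}+\langle w\rangle\lesssim\|Lw\|_{L^2(dy)}+\langle Bw\rangle$. By (7) and (8), this is (9).

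**Step 2: derivatives.** Now assume $BGv|_{s=0}=0$. Consider first $\alpha=(\alpha_0,\alpha',0)$ with $|\alpha|\le m$. We prove
$$\|Z^\alpha v\|+\langle Z^\alpha v\rangle\lesssim\|Pv\|_m+T\|v\|_m \tag{10}$$
by induction on the *weight* $\alpha_0+2|\alpha'|$. Apply (9) to $Z^\alpha v$. Since $Z^\alpha$ commutes with $\Lambda\partial_s$,
$$PZ^\alpha v=Z^\alpha Pv-[Z^\alpha,tQ]v-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(Z^\beta D)\,Z_0Z^{\alpha-\beta}v .$$

* The commutator $[Z^\alpha,tQ]$ has order at most $m$ and coefficients $O(t)$. It contributes $O(T\|v\|_m)$.
* If $\beta_0>0$, then $Z^\beta D=O(t)$, and the term again contributes $O(T\|v\|_m)$.
* If $\beta_0=0$, then $Z_0Z^{\alpha-\beta}$ has order at most $m$ and smaller weight than $Z^\alpha$. The induction hypothesis applies.
* On $s=0$ we have $BGZ^\alpha v=-[Z^\alpha,BG]v$. This involves only traces of derivatives of smaller weight.

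This proves (10).

The matrix $q\Lambda^{-1}$ is regular, and
$$Z_nv=q\Lambda^{-1}\big(Pv-DZ_0v-tQv\big).$$
Differentiating this identity and inducting on $\alpha_n$, we bound $\|Z^\alpha v\|$ by the right side of (10) for every $|\alpha|\le m$. For small $T$ the term $T\|v\|_m$ can be absorbed, so
$$\|v\|_m\lesssim E:=\|Pv\|_m.$$

**Step 3: the pointwise bound.** By Lemma 2(1), $|v|+|\partial_zv|\lesssim E$ whenever $s$ is outside the interiors of the $J_k$.

Apply $\partial_z^\beta$, $|\beta|\le1$, to (7), and use Lemma 2(1) for $v$ and for $Pv$. For every $l$ this gives
$$|(s_l-s)\,\partial_s\partial_z^\beta v_l|\lesssim E\,|q(s)|^{-1/2}.$$
Fix $k\le p$ and $l\ne k$. On $J_k$ the factor $s_l-s$ is bounded away from zero, and $|q|^{-1/2}$ is integrable. Integrating from an endpoint of $J_k$ gives
$$|v_l|+|\partial_zv_l|\lesssim E\qquad(s\in J_k,\ l\ne k).$$

It remains to bound $v_k$ for $s\in J_k$. Dividing the $k$th row of (7) by $tD_k$, we find there
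$$|Yv_k|\lesssim|v_k|+E+\frac{|(Pv)_k|}t,\qquad Y=\partial_t+\frac{s_k-s}{tD_k}\,\partial_s+\sum_j\frac{(Q_j)_{kk}}{D_k}\,\partial_{z_j}.$$
Follow an integral curve of $Y$ backwards in time. Either it reaches an endpoint of $J_k$, where $|v_k|\lesssim E$, or it continues to $t\to0$, where $v_k\to0$ uniformly. In both cases Gronwall's lemma gives $|v_k|\lesssim E+[Pv]$. ∎

## 5. From approximate to exact solutions

Call a family $a\in\mathcal E_{T_0}$, depending on $\varepsilon$, *admissible* if $Ba=g(t,z,t/\varepsilon)$ on $x=0$ and each $Z^\alpha a$ is bounded uniformly in $\varepsilon$. Its normalized residual is
$$\rho=tDG^{-1}\big(La-f(y,a)\big).$$

**Proposition 4.** *Let $a$ be admissible, and suppose that $\|\rho\|_m+[\rho]\le\delta(\varepsilon)$ on $K_{T_0}$, where $\delta(\varepsilon)\to0$. Then there is $T>0$ such that, for small $\varepsilon$, problem (1) has a bounded solution $u$ on $\Omega_T$ with*
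$$\|u-a\|_{L^\infty(U)}+\|u-a\|_{N^m(U)}\lesssim\delta(\varepsilon).$$

*Proof.* Put $\Phi(y,v)=DG^{-1}\big(f(y,a+Gv)-f(y,a)\big)$. It satisfies the hypotheses of Lemma 2(2) uniformly in $\varepsilon$. Starting from $v^0=0$, use Theorem K to define $v^{j+1}\in\mathcal E_T$ by
$$L(Gv^{j+1})=f(y,a+Gv^j)-La,\qquad BGv^{j+1}|_{x=0}=0 .$$
By (7), $Pv^{j+1}=t\,\Phi(\cdot,v^j)-\rho$.

Let $e_j=\|v^j\|_m+\|v^j\|_{L^\infty}$. If $e_j\le1$, then (8) and Lemma 2(2) give $\|t\Phi(\cdot,v^j)\|_m\lesssim Te_j$. Also $[t\Phi(\cdot,v^j)]\lesssim Te_j$, directly from the definition. Proposition 3 therefore gives
$$e_{j+1}\le C_1(Te_j+\delta).$$
Choose $T$ with $C_1T\le\frac12$, and $\varepsilon$ so small that $2C_1\delta\le1$. By induction, $e_j\le2C_1\delta$ for all $j$.

By (9),
$$\|v^{j+1}-v^j\|+\langle v^{j+1}-v^j\rangle\lesssim T\|v^j-v^{j-1}\|.$$
For small $T$, the functions $a+Gv^j$ and their boundary traces thus converge in $L^2$. The limit $u$ solves (1).

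The norms $\|Gv^j\|_{L^\infty}$ and, by Lemma 2(3), $\|\zeta_kGv^j\|_{N^m(U,\mathcal M_k)}$ are $O(\delta)$. These bounds pass to the limit by weak compactness. Since $u-a=\sum_k\zeta_k(u-a)$, the result follows. ∎

## 6. Proof of part (a)

We verify the hypotheses of Proposition 4 for $a=a^\varepsilon$.

**Admissibility.** Let $k\le p$. The phase $\psi_k$ vanishes at $s=s_k$, and $\partial_s\psi_k=th_s\,\partial_x\psi_k$. Hence
$$\psi_k=t\,(s_k-s)\,\omega_k,\qquad \omega_k\text{ regular},\quad\omega_k\ge c/2. \tag{11}$$
In particular $Z_i\psi_k=c_{ik}\psi_k$ with $c_{ik}$ regular.

Call $F(t,z,s,\theta)$ a *profile* if it is bounded together with all its derivatives, and $\partial_\theta F=0$ for $|\theta|\ge1$. Then
$$Z_i\big(F|_{\theta=\psi_k/\varepsilon}\big)=\big(Z_iF+c_{ik}\,\theta\,\partial_\theta F\big)\big|_{\theta=\psi_k/\varepsilon},$$
and the expression in parentheses on the right is again a profile. By induction,
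$$\big|Z^\alpha\big(F|_{\theta=\psi_k/\varepsilon}\big)\big|\le C_\alpha. \tag{12}$$

By (3) and (5), $a_k^\varepsilon$ vanishes outside the wedge, so its extension by zero beyond the slab lies in $\mathcal E_{T_0}$. Together with (2) and (12), this shows that $a^\varepsilon$ is admissible.

**The residual.** Since $L(d\psi_k)r_k=0$,
$$La^\varepsilon-f(y,a^\varepsilon)=\sum_{k\le p}R_k(y,\psi_k/\varepsilon)+R_{\rm int},\qquad R_{\rm int}=\sum_{k\le p}f(y,a_k^\varepsilon)-f(y,a^\varepsilon). \tag{13}$$
By (12), all $Z$-derivatives of these terms are uniformly bounded. The terms are supported in a fixed bounded part of the union of the layers $\Gamma_k=\{|\psi_k|\le\varepsilon\}$. That set has volume $O(\varepsilon)$, so (8) gives
$$\|\rho\|_m\lesssim\sqrt\varepsilon .$$

By (11), $t|s-s_k|\lesssim\varepsilon$ on $\Gamma_k$. So there is $C_0$ such that, for $t>C_0\varepsilon$, each $\Gamma_k$ lies in $\{s\in J_k\}$. At most one $a_k^\varepsilon$ is then nonzero at any point, and (H2) gives
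$$R_{\rm int}=0\qquad\text{for }t>C_0\varepsilon. \tag{14}$$

For $t>C_0\varepsilon$ and $s\in J_k$ we therefore have
$$\rho_k=t\,(DG^{-1}R_k)_k\big|_{\theta=\psi_k/\varepsilon}.$$
By Lemma 1 and the equation $\ell_kR_k=0$, the profile $(DG^{-1}R_k)_k$ vanishes at $s=s_k$ for every $\theta$. Hence $|\rho_k|\lesssim t|s-s_k|\mathbf 1_{\Gamma_k}\lesssim\varepsilon$ in this region. Also $|\rho|\lesssim t$ everywhere. Thus $|\rho_k|\lesssim\min(t,\varepsilon)\le\sqrt{t\varepsilon}$ for $s\in J_k$, and
$$[\rho]\lesssim\int_0^{T_0}\sqrt{t\varepsilon}\ \frac{dt}t\lesssim\sqrt\varepsilon .$$

Proposition 4 now gives (a). This completes the proof of Williams's theorem. ∎

## 7. Supplement: proof of part (b)

We add the single-phase corrector of [AR] and [W], adjusted so that it preserves the boundary condition. The interaction term $R_{\rm int}$ still needs no corrector.

The matrix $L(d\psi_k)+r_k\ell_k$ is invertible. If $\ell_kR=0$, then $V=(L(d\psi_k)+r_k\ell_k)^{-1}R$ satisfies $\ell_kV=0$ and $L(d\psi_k)V=R$. Both facts follow by multiplying on the left by $\ell_k$. For $k\le p$ set
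$$V_k(y,\theta)=-\big(L(d\psi_k)+r_k\ell_k\big)^{-1}\int_{-1}^\theta R_k(y,\theta')\,d\theta'+\kappa_k\big(\psi_k(y),z,\theta\big)\,r_k(y).$$
The scalars $\kappa_k(t,z,\theta)$ are determined by requiring $\sum_kBV_k=0$ on $x=0$. This is possible because $(Br_1,\dots,Br_p)$ is invertible.

Then $L(d\psi_k)\partial_\theta V_k=-R_k$. Both $V_k$ and $LV_k$ are profiles with bounded support in $z$. By (3), the integral vanishes when $\psi_k\le0$ and $\theta\le0$. Consequently each $\kappa_k(t,z,\theta)$ vanishes when $t\le0$ and $\theta\le0$. So $V_k(y,\psi_k/\varepsilon)$ vanishes where $\psi_k\le0$, and
$$\tilde a=a^\varepsilon+\varepsilon\sum_{k\le p}V_k(y,\psi_k/\varepsilon)$$
is admissible. By (13),
$$L\tilde a-f(y,\tilde a)=R_{\rm int}+\varepsilon\sum_{k\le p}(LV_k)(y,\psi_k/\varepsilon)+f(y,a^\varepsilon)-f(y,\tilde a).$$

The normalized residual $\tilde\rho$ has bounded support in $z$. By (12) and (14), it satisfies $|Z^\alpha\tilde\rho|\lesssim t\,(\varepsilon+\mathbf 1_{t\le C_0\varepsilon})$. Therefore
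$$\|\tilde\rho\|_m^2\lesssim\int_0^{T_0}\big(\varepsilon^2+\mathbf 1_{t\le C_0\varepsilon}\big)\,t\,dt\lesssim\varepsilon^2,\qquad [\tilde\rho]\lesssim\int_0^{T_0}\big(\varepsilon+\mathbf 1_{t\le C_0\varepsilon}\big)\,dt\lesssim\varepsilon .$$
Proposition 4 gives $u^\varepsilon-\tilde a=O(\varepsilon)$ in $L^\infty\cap N^m(U)$. The same bound holds for $\tilde a-a^\varepsilon$, by (12), (8) and Lemma 2(3). This proves the estimate in (b).

For optimality take $n=N=2$ and
$$L=\partial_t+\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_z+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x,\qquad Bu=u_1,\qquad f(u)=(0,u_1).$$
Let $g=g(\theta)\in C_c^\infty(0,1)$ have integral $1$. The system is symmetric and strictly hyperbolic, and the boundary condition is strictly dissipative, so (H1)–(H3) hold. Direct substitution gives
$$a^\varepsilon=\Big(g\big(\tfrac{t-x}\varepsilon\big),\,0\Big),\qquad u^\varepsilon=a^\varepsilon+\Big(0,\ \frac\varepsilon2\int_0^{(t-x)/\varepsilon}g(\theta)\,d\theta\Big).$$
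Thus $|u^\varepsilon-a^\varepsilon|=\varepsilon/2$ wherever $t-x\ge\varepsilon$. For small $\varepsilon$, this region meets any given neighbourhood of $0$ in a set of positive measure. ∎
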